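\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\setminus}{-}
\title[Degenerations and counting]{Orbits in finite abelian groups\\by counting endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  A short proof is given of the theorem of Dutta and Prasad which identifies the automorphism orbits in a finite abelian $p$-group, ordered by degeneration, with the ideals of a poset independent of $p$.
  The essential point is that two elements which are endomorphic images of each other lie in one orbit.
  This is obtained from a single application of inclusion--exclusion, without normal forms, heights or cancellation theorems, and without constructing any automorphism.
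\end{abstract}
\maketitle

\section{Background}
\label{sec:background}
Consider the action of the automorphism group of a finite abelian group on its elements.
Automorphisms act independently on the primary components, so one may fix a prime $p$ and work with
\begin{equation*}
  A_\lambda=C_{\lambda_1}\oplus\cdots\oplus C_{\lambda_l},\qquad C_k=\Z/p^k\Z,
\end{equation*}
where $\lambda=(\lambda_1\geq\cdots\geq\lambda_l)$ is a partition.
Let $G_\lambda$ be the automorphism group of $A_\lambda$.

The study of the orbit set $G_\lambda\backslash A_\lambda$ began with Miller \cite{Miller}, Baer \cite{Baer} and Birkhoff \cite{Birkhoff}.
Dutta and Prasad \cite[Theorem~5.4]{DP} ordered this set by means of endomorphisms, and identified it with the lattice of ideals in an explicit poset.
The difficulty in their theorem lies in passing from endomorphisms to automorphisms:
\begin{equation}
  \label{eq:crux}
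  \text{\emph{elements that are endomorphic images of each other share an orbit.}}
\end{equation}
Three ways of doing this appear in the literature.

The first is reduction to a normal form.
In \cite[Lemma~5.3]{DP}, a vector is built from the maximal elements of an ideal, and every element with that ideal is brought to this vector by scaling, permuting and clearing coordinates.
Kerby and Turner \cite[Section~1]{KT} instead raise the orders of the coordinates until a canonical type is reached.

The second is the extension of height-preserving isomorphisms between subgroups, which underlies Kaplansky's classification of orbits by Ulm sequences \cite[Theorem~24]{Kaplansky}.
Calvert, Dutta and Prasad \cite{CDP} use it to prove (\ref{eq:crux}) for tuples in countable reduced torsion groups.

The third is ring theory.
Two generators of a cyclic module over a finite ring differ by a unit (Wood \cite{Wood}), and (\ref{eq:crux}) is the case of the endomorphism ring.
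Wood's proof rests on a lemma of Bass about semilocal rings.
Ayyer and Steinberg \cite[Proposition~1.1 and Appendix]{AS} give another, using idempotent powers and the Krull--Schmidt theorem.

\section{Outline of this article}
\label{sec:outline}
The following terminology comes from \cite{DP}.
\begin{defn*}[Degeneration]
  For elements $a$ and $b$ of groups $A$ and $B$, write $a\to b$, and call $b$ a degeneration of $a$, when some homomorphism from $A$ to $B$ sends $a$ to $b$.
\end{defn*}
This relation is reflexive and transitive, and it depends only on the automorphism orbits $[a]$ and $[b]$.
We also write it as $[a]\geq[b]$.

Our aim is a complete proof of the theorem of Dutta and Prasad (Theorem~\ref{theorem:orbits}).
Sections~\ref{sec:poset} and~\ref{sec:ideals} determine when $a\to b$.
They are a condensed form of the corresponding arguments of \cite{DP}, and use only that the subgroups of $C_k$ form a chain.

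The simplification is in Section~\ref{sec:orbits}, where (\ref{eq:crux}) is proved by showing that there are as many automorphisms taking $a$ to $b$ as there are fixing $a$.
This count uses neither the prime $p$ nor a decomposition into cyclic groups.
It replaces the antichains, the normal form and the reduction procedure of \cite[Section~5]{DP}.
The idea of recovering the number of injective maps from the numbers of all homomorphisms is due to Lov\'asz \cite{Lovasz}; for its inclusion--exclusion form see Fujino and Matsumoto \cite{FM}.
What is added here is the observation that mutual degeneration makes the numbers to be compared equal, because they count two fibres of one homomorphism.
I have not seen (\ref{eq:crux}) proved in this way before.

The proof ends with Section~\ref{sec:orbits}.
Section~\ref{sec:enumeration} reads off the number of orbits and their orders.
Section~\ref{sec:infinite} treats the infinite modules mentioned in \cite[Section~2]{DP}, where counting is not available.

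\section{The fundamental poset}
\label{sec:poset}
A non-zero element of $C_k$ is a unit times $p^r$ for a unique $0\leq r<k$; denote its orbit by $(p^r,k)$.
Let $P$ be the set of all these orbits, as $k$ runs over the positive integers.

The homomorphisms from $C_k$ to $C_m$ are the multiplications by multiples of $p^{\max(0,m-k)}$.
The images of $p^r$ under them are thus the multiples of $p^{r+\max(0,m-k)}$, so that in $P$,
\begin{equation}
  \label{eq:order}
  (p^r,k)\geq(p^s,m)\quad\Longleftrightarrow\quad r\leq s\ \text{ and }\ k-r\geq m-s.
\end{equation}
Hence $P$ is a poset which does not depend on $p$, called the \emph{fundamental poset}.
Let $P_\lambda$ be the subposet of those $(p^r,k)$ for which $k$ is a part of $\lambda$.
An \emph{ideal} is a downward closed subset, possibly empty, and $J(P_\lambda)$ is the lattice of ideals of $P_\lambda$ under inclusion.

\section{Degenerations and ideals}
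\label{sec:ideals}
For $a=(a_1,\ldots,a_l)\in A_\lambda$, let $I(a)$ consist of the elements of $P$ lying below $[a_i]$ for some non-zero coordinate $a_i$.
Put $I_\lambda(a)=I(a)\cap P_\lambda$.
\begin{theorem}
  \label{theorem:degeneration}
  Let $a\in A_\lambda$ and $b\in A_\mu$.
  Then $a\to b$ if and only if $I(b)\subset I(a)$.
  When $\lambda=\mu$, this is also equivalent to $I_\lambda(b)\subset I_\lambda(a)$.
\end{theorem}
\begin{proof}
  First let $x$ be a non-zero element of some $C_k$.
  We claim that $a\to x$ if and only if $[x]\in I(a)$.
  Indeed, if $a_i\to x$ then $a\to a_i\to x$.
  Conversely, if $a\to x$ then $x=\sum_i\phi_i(a_i)$ for homomorphisms $\phi_i:C_{\lambda_i}\to C_k$.
  As the subgroups of $C_k$ form a chain, all the terms are multiples of one term $\phi_i(a_i)$.
  So is $x$, whence $a_i\to x$ and $a_i\neq 0$.

  A homomorphism into $A_\mu$ is an arbitrary list of homomorphisms into its summands.
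  By the claim, therefore, $a\to b$ if and only if $[b_j]\in I(a)$ for every non-zero $b_j$.
  These orbits generate $I(b)$ and belong to $P_\mu$, which gives both assertions.
\end{proof}

\section{From ideals to orbits}
\label{sec:orbits}
\begin{lemma}
  \label{lemma:count}
  Let $a$ and $b$ be elements of a finite abelian group $A$.
  If $a\to b$ and $b\to a$, then $[a]=[b]$.
\end{lemma}
\begin{proof}
  For a subset $S\subset A\setminus\{0\}$, let $E_S$ be the additive group of endomorphisms of $A$ that vanish on $S$.
  Let $n_S(x)$ be the size of the fibre over $x$ of the homomorphism
  \begin{equation*}
    E_S\longrightarrow A,\qquad \phi\longmapsto\phi(a).
  \end{equation*}
  If $\phi\in E_S$, then $\psi\circ\phi\in E_S$ for every endomorphism $\psi$.
  So the image of this homomorphism is closed under degeneration in $A$, and contains both $a$ and $b$ or neither.
  Since its non-empty fibres have equal size, $n_S(a)=n_S(b)$.

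  The automorphisms of $A$ are the endomorphisms that kill no non-zero element.
  By inclusion--exclusion, the number of them taking $a$ to $x$ is
  \begin{equation*}
    \sum_{S\subset A\setminus\{0\}}(-1)^{|S|}\,n_S(x).
  \end{equation*}
  This number is the same for $x=b$ as for $x=a$, and for $x=a$ it is positive because of the identity map.
\end{proof}

\begin{theorem}[Dutta and Prasad]
  \label{theorem:orbits}
  For every prime $p$ and every partition $\lambda$, degeneration partially orders $G_\lambda\backslash A_\lambda$, and $[a]\mapsto I_\lambda(a)$ is an isomorphism from this poset onto $J(P_\lambda)$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{theorem:degeneration}, the map is well defined, and $[a]\geq[b]$ if and only if $I_\lambda(a)\supset I_\lambda(b)$.
  By Lemma~\ref{lemma:count}, the relation is antisymmetric, and so the map is injective.

  Given $I\in J(P_\lambda)$, let $r_i$ be the least $r$ with $(p^r,\lambda_i)\in I$, or $\lambda_i$ if there is none.
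  Put $a=(p^{r_1},\ldots,p^{r_l})$.
  The orbits of the non-zero coordinates of $a$ lie in $I$, and every element of $I$ lies below one of them.
  Thus $I_\lambda(a)=I$, and the map is surjective.
\end{proof}

\begin{example}
  \label{example:diamond}
  For $\lambda=(3,1)$, the poset $P_\lambda$ is a diamond with top $(1,3)$, bottom $(p^2,3)$, and incomparable middle elements $(p,3)$ and $(1,1)$.
  Its six ideals give the following orbit representatives in $C_3\oplus C_1$:
  \begin{equation*}
    (0,0),\quad (p^2,0),\quad (p,0),\quad (p^2,1),\quad (p,1),\quad (1,1).
  \end{equation*}
\end{example}

\begin{remark}
  The proof of Lemma~\ref{lemma:count} applies unchanged to a finite module over any ring.
  It also applies to $n$-tuples, on evaluating $\phi$ at a tuple to obtain a homomorphism $E_S\to A^n$.
  This gives the finite case of the theorem on tuples in \cite{CDP}.
\end{remark}

\section{Enumeration and orders of orbits}
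\label{sec:enumeration}
The two product formulas of \cite[Sections~6 and~8]{DP} now follow in the same way as they do there.

An ideal $I$ is determined by the sequence $(r_1,\ldots,r_l)$ in the proof of Theorem~\ref{theorem:orbits}.
By (\ref{eq:order}), the sequences that occur are those with $0\leq r_i\leq\lambda_i$ and $r_j\leq r_i+\max(0,\lambda_j-\lambda_i)$ for all $i$ and $j$.
Setting $r_{l+1}=\lambda_{l+1}=0$, these conditions amount to $0\leq r_i-r_{i+1}\leq\lambda_i-\lambda_{i+1}$ for $1\leq i\leq l$.
This yields Miller's formula
\begin{equation*}
  |G_\lambda\backslash A_\lambda|=\prod_{i=1}^l(\lambda_i-\lambda_{i+1}+1).
\end{equation*}

The elements $a$ with $I_\lambda(a)\subset I$ form the subgroup $\bigoplus_i p^{r_i}C_{\lambda_i}$.
Such an element has $I_\lambda(a)=I$ exactly when each maximal element $(p^r,k)$ of $I$ is the orbit of one of its coordinates.
If $k$ occurs $m_k$ times in $\lambda$, this condition fails for a proportion $p^{-m_k}$ of the subgroup.
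Distinct maximal elements have distinct $k$, so they involve disjoint sets of coordinates.
The orbit corresponding to $I$ therefore has order
\begin{equation*}
  p^{\sum_i(\lambda_i-r_i)}\prod_{(p^r,k)\in\max I}\big(1-p^{-m_k}\big).
\end{equation*}

\begin{example}
  In Example~\ref{example:diamond}, the six orbits have orders $1$, $p-1$, $p^2-p$, $p^2-p$, $p(p-1)^2$ and $p^4-p^3$, which add up to $p^4$.
\end{example}

\section{Orbits in infinite modules}
\label{sec:infinite}
Dutta and Prasad remark that their theorem extends to abelian groups of bounded order, and to finitely generated torsion modules over Dedekind domains.
In both cases, each primary component has the form
\begin{equation*}
  A=\bigoplus_i C_{\lambda_i},\qquad C_k=R/p^kR,
\end{equation*}
where $R$ is a discrete valuation ring with uniformizer $p$, and the $\lambda_i$ are bounded but possibly infinite in number.

Sections~\ref{sec:poset} and~\ref{sec:ideals} hold as written for such modules.
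So does the surjectivity in Theorem~\ref{theorem:orbits}, if one keeps a single coordinate $p^{r_i}$ for each distinct value of $\lambda_i$ and sets the others to zero.
Only Lemma~\ref{lemma:count} needs a substitute.
The one below uses elementary automorphisms, as do \cite{DP} and \cite{KT}, but it moves the two elements towards each other and so again needs no normal form.

\begin{lemma}
  If $a,b\in A$ satisfy $a\to b$ and $b\to a$, then $[a]=[b]$.
\end{lemma}
\begin{proof}
  Induct on the number of coordinates in which $a$ and $b$ differ, which is finite.
  Suppose that $a_i\neq b_i$.
  The submodules of $C_{\lambda_i}$ form a chain, so after interchanging $a$ and $b$ if necessary, $a_i=cb_i$ with $c\in R$.
  Since $a\to b$, some homomorphism $\phi:A\to C_{\lambda_i}$ takes $a$ to $b_i$.
  So does $\psi(x)=x_i+(1-c)\phi(x)$.

  On the $i$th summand, $\phi$ and $\psi$ act by scalars $u$ and $1+(1-c)u$, at least one of which is a unit.
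  Let $\theta\in\{\phi,\psi\}$ act by a unit there.
  The map $g$ which replaces $x_i$ by $\theta(x)$ and keeps the other coordinates is then an automorphism of $A$.
  The elements $g(a)$ and $b$ degenerate to each other and differ in one coordinate fewer, so $[a]=[g(a)]=[b]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS}
A.~Ayyer and B.~Steinberg, \emph{Random walks on rings and modules}, arXiv:1708.04223.

\bibitem{Baer}
R.~Baer, \emph{Types of elements and characteristic subgroups of abelian groups}, Proc. London Math. Soc. (2) \textbf{39} (1935), 481--514.

\bibitem{Birkhoff}
G.~Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2) \textbf{38} (1935), 385--401.

\bibitem{CDP}
W.~Calvert, K.~Dutta and A.~Prasad, \emph{Degeneration and orbits of tuples and subgroups in an Abelian group}, arXiv:1208.4902.

\bibitem{DP}
K.~Dutta and A.~Prasad, \emph{Degenerations and orbits in finite abelian groups}, J. Combin. Theory Ser. A \textbf{118} (2011), 1685--1694; arXiv:1005.5222.

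\bibitem{FM}
S.~Fujino and M.~Matsumoto, \emph{Lov\'asz's hom-counting theorem by inclusion-exclusion principle}, arXiv:2206.01994.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Infinite Abelian Groups}, revised edition, University of Michigan Press, Ann Arbor, 1969.

\bibitem{KT}
B.~L. Kerby and E.~L. Turner, \emph{Characteristic subgroups of finite abelian groups}, arXiv:0905.1885.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem{Miller}
G.~A. Miller, \emph{Determination of all the characteristic subgroups of any abelian group}, Amer. J. Math. \textbf{27} (1905), 15--24.

\bibitem{Wood}
J.~A. Wood, \emph{Duality for modules over finite rings and applications to coding theory}, Amer. J. Math. \textbf{121} (1999), 555--575.
\end{thebibliography}
\end{document}
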